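\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{{\rm D}}
\newcommand{\Id}{{\rm I}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bp}{{\bf p}}
\newcommand{\be}{{\bf e}}
\newcommand{\bd}{\boldsymbol{\delta}}
\DeclareMathOperator{\wt}{wt}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}\par\noindent}

\begin{document}

\title[Computability of densities, symmetries, and recursion operators]
{The Exact Degree up to Which Densities, Symmetries, and Recursion Operators
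of Polynomial Lattices Can Be Computed}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the degree up to which the conserved densities, generalized
symmetries, and local recursion operators of all polynomial systems of
differential-difference equations can be computed, when no bound on the shifts
is given. A complete algorithm is presented for densities of degree two,
symmetries of degree one, and recursion operators of degree zero. One degree
higher, each of the three problems is undecidable.

In particular, a fixed quadratic lattice with one parameter has either
infinitely many densities of rank three or no nontrivial polynomial density at
all, and no algorithm can tell which. Undecidability at a fixed rank is also
proved for lattices that are dilation invariant without auxiliary parameters.
\end{abstract}
\maketitle

\section{Introduction}

Conserved densities, generalized symmetries, and recursion operators are the
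usual evidence that a differential-difference equation (DDE) is integrable.
Hereman, Sanders, Sayers, and Wang \cite{HSSW}, building on \cite{GH98}, gave
algorithms that search for all three in polynomial systems. One selects a rank
with respect to a scaling symmetry, builds a candidate of that rank, and solves
a linear system for its coefficients.

For PDEs with positive weights such a search can be exhaustive, since there are
finitely many monomials of each rank. On a lattice the shifts carry no weight.
Each rank then contains infinitely many monomials, and a candidate is a finite
selection from them. That the selection may miss terms with high shifts is
pointed out in \cite{HAEHH}. Methods that start from the leading shifts were
developed in \cite{HH03,Hi08,HAEHH}, and the search for recursion operators was
implemented in \cite{GH11}. For scalar lattices, necessary conditions for
integrability are given in \cite{Ad14,MNW}. To our knowledge, it has not been
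settled whether the search in a given rank can be made complete for all
polynomial systems.

In this paper we settle that question and find the degree at which the answer
changes. Densities of degree two, symmetries of degree one, and local recursion
operators of degree zero can all be computed, for every polynomial system. In
the next degree no algorithm exists. Thus the problems treated in \cite{HSSW}
are unsolvable in general already for densities of rank $3$, symmetries of rank
$2$, and recursion operators of rank $1$.

We use several known ideas. The symbolic representation for DDEs is developed
in \cite{MNW}. Obstructions on resonance curves go back to Zakharov and Schulman
\cite{ZS}, and triangular systems whose symmetries are governed by divisibility
conditions were studied in \cite{BSW}. Storing counters in the exponents of
primes is due to Minsky \cite{Mi} and was used by Conway \cite{Co}. Berg and
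Meinardus \cite{BM} turned the Collatz iteration into functional equations.
Abramov and Petkov\v{s}ek \cite{AP} applied Hilbert's tenth problem to polynomial
solutions of linear equations with variable coefficients, and
Section~\ref{s:dilation} adapts their idea. Other undecidable problems for
difference equations appear in \cite{PSW}. These last works concern solutions of
equations, whereas we are concerned with their conservation laws and symmetries.

Section~\ref{s:def} contains the definitions and the main results. The algorithm
is given in Section~\ref{s:algo}. Sections~\ref{s:symbol} and~\ref{s:counter}
introduce two tools, symbols and functional equations for counter programs. They
are applied to densities, symmetries, and recursion operators in
Sections~\ref{s:dens}, \ref{s:sym}, and~\ref{s:rec}. Section~\ref{s:dilation}
treats dilation invariant lattices, and Section~\ref{s:ex} has two examples.

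\section{Key Definitions and Main Results}
\label{s:def}

\begin{definition}
A lattice is a system
\begin{equation}
\label{dde}
\dot\bu_n=\bF(\dots,\bu_{n-1},\bu_n,\bu_{n+1},\dots)
\end{equation}
in which $\bF$ is polynomial with constant coefficients. The $N$ components of
$\bu_n$ are called fields.
\end{definition}

We write $\D$ for the shift $n\mapsto n+1$, $\Delta=\D-\Id$, $\D_t$ for the
time derivative along (\ref{dde}), and $\bF'$ for the Fr\'echet derivative. The
label $n$ is often dropped. Polynomials have complex coefficients, and the input
of an algorithm has rational coefficients.

For polynomials, $X\equiv Y$ means that $X-Y$ is a total difference $\Delta J$.
Thus $X\equiv0$ if and only if, in each class of monomials that are shifts of
one another, the coefficients of $X$ add up to zero.

\begin{definition}
A density is a polynomial $\rho$ with $\D_t\rho\equiv0$. It is trivial if
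$\rho\equiv{\rm const}$, and densities are counted modulo trivial ones. A
symmetry is a polynomial vector $\bG$ with $\D_t\bG=\bF'[\bG]$. A local
recursion operator is a finite sum $\R=\sum_kR_k\D^k$, with polynomial matrices
$R_k$, such that
\[
\R'[\bF]+\R\circ\bF'-\bF'\circ\R=0 .
\]
In each case, the degree is the total degree in the fields and their shifts.
\end{definition}

\begin{example}
The vector $\bF$ is a symmetry, and $\Id$ is a local recursion operator. A
symmetry with components $G_v=\chi_vv$, where the $\chi_v$ are constants, will
be called a scaling.
\end{example}

\begin{definition}
Give each field $v$ and its shifts a rational weight $\wt(v)$. The rank of a
monomial is the sum of the weights of its factors. The lattice is dilation
invariant if all terms of $F_v$ have rank $\wt(v)+1$. An operator $\R$ has rank
$r$ if the coefficients of $\R_{vw}$ have rank $\wt(v)-\wt(w)+r$.
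\end{definition}

\begin{example}
\label{e:alpha}
Suppose that $\bF$ has only linear and quadratic terms. Following \cite{HSSW},
multiply the linear terms by an auxiliary parameter $\alpha$, and give $\alpha$
and all fields weight $1$. The lattice becomes dilation invariant. Densities of
rank $3$, symmetries with components of rank $2$, and local recursion operators
of rank $1$ then correspond to those of degree at most $3$, $2$, and $1$ of the
original lattice.
\end{example}

\begin{theorem}
\label{t:algo}
There is an algorithm which, for any lattice, computes all densities of degree
at most $2$, all symmetries of degree at most $1$, and all local recursion
operators of degree $0$.
\end{theorem}

These spaces may have infinite dimension. The output consists of finitely many
single solutions and finitely many explicit sequences of solutions, which
together form a basis. None of the three degrees can be raised.

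\begin{theorem}
\label{t:main}
There are an undecidable set $\mathcal K\subset\{1,2,4,8,\dots\}$ and three
lattices $\mathcal L_1,\mathcal L_2,\mathcal L_3$ with the properties below.
They have only linear and quadratic terms, and their coefficients are affine
functions, over $\Q$, of one parameter $\kappa\in\C$.
\begin{enumerate}
\item[(a)] If $\kappa\in\mathcal K$, then $\mathcal L_1$ has infinitely many
linearly independent densities of degree at most $3$. Otherwise all its
densities, of any degree, are trivial.
\item[(b)] If $\kappa\in\mathcal K$, then $\mathcal L_2$ has infinitely many
linearly independent symmetries of degree at most $2$. Otherwise each of its
symmetries, of any degree, is a multiple of $\bF$ plus a scaling.
\item[(c)] If $\kappa\in\mathcal K$, then $\mathcal L_3$ has infinitely many
linearly independent local recursion operators of degree at most $1$. Otherwise
each of its local recursion operators, of any degree, is a multiple of $\Id$.
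\end{enumerate}
\end{theorem}

The number of fields and the shifts in these lattices are fixed. Only $\kappa$
varies.

\begin{corollary}
No computable function of $\kappa\in\Z$ bounds the shifts needed to write down
one nontrivial density of rank $3$ of $\mathcal L_1$, whenever there is one. The
same holds for the additional symmetries in {\rm(b)} and operators in {\rm(c)}.
\end{corollary}

\begin{proof}
Such a bound would reduce the question $\kappa\in\mathcal K$ to a finite linear
system.
\end{proof}

The auxiliary parameter of Example~\ref{e:alpha} is not the cause of the
difficulty.

\begin{theorem}
\label{t:dilation}
There are a dilation invariant quadratic lattice $\mathcal L_4$, with fixed
positive weights and coefficients in $\Z[\kappa]$, and rational numbers $R,r>0$,
such that each of the following is undecidable for $\kappa\in\Z$: the existence
of a nontrivial density of rank $R$; of a nonzero symmetry with components of
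ranks $\wt(v)+r$; and of a nonzero local recursion operator of rank $r$.
\end{theorem}

\section{Algorithm to Compute Densities of Degree Two}
\label{s:algo}

We prove Theorem~\ref{t:algo}. Let $\Lambda=\C[\xi,\xi^{-1}]$. For a matrix $B$
over $\Lambda$ put $B^*(\xi)=B(\xi^{-1})^{\rm T}$, so that
$X\cdot B(\D)Y\equiv(B^*(\D)X)\cdot Y$.

\step{Step 1: Write the density with unrestricted shifts}
Modulo trivial densities, a polynomial of degree at most $2$ has a unique form
\[
\rho=\ell\cdot\bu+\tfrac12\,\bu\cdot B(\D)\bu,\qquad
\ell\in\C^N,\quad B=B^*\in\Lambda^{N\times N}.
\]
Write $\bF=\bF_0+A(\D)\bu+\sum_M\phi_M(\D)M$, with $\bF_0$ constant and
$\phi_M\in\Lambda^N$. Here $M$ runs over finitely many distinct monomials of
degree at least $2$, each with lowest label $n$. Choose $d\ge0$ so that their
labels are at most $n+d$. Then
\begin{equation}
\label{rhodot}
\D_t\rho\equiv\ell\cdot\bF+\bF_0\cdot B(1)\bu
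+\tfrac12\,\bu\cdot(A^*B+BA)(\D)\bu+\sum_MM\,(\phi_M^*B)(\D)\bu .
\end{equation}
Collect the entries of $A^*B+BA$ and of all $\phi_M^*B$ in one vector
$\Phi(B)\in\Lambda^q$.

\step{Step 2: Bound the shifts in $\Phi(B)$}
We claim that if $\rho$ is conserved, then only powers $\xi^k$ with $|k|\le2d$
occur in $\Phi(B)$. The quadratic terms of $\ell\cdot\bF$ couple sites at
distance at most $d$. This proves the claim for $A^*B+BA$.

Consider a term $Mv_{n+k}$ of the last sum in (\ref{rhodot}), with $|k|>2d$. The
factor $v_{n+k}$ is at distance more than $d$ from all other factors. Hence the
term is not a shift of any monomial in $\ell\cdot\bF$. Suppose that it is a
shift of $M'v'_{n+k'}$. Since $M'$ has at least two factors, all within distance
$d$, the shifted $M'$ cannot contain $v_{n+k}$. So $M'=M$, $v'=v$, and $k'=k$.
The term is therefore alone in its class, and its coefficient vanishes.

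\step{Step 3: Reduce to a finite linear system}
Let $\tau=\xi+\xi^{-1}$. The ring $\Lambda$ is free over $\C[\tau]$ with basis
$1,\xi$. The matrices $B=B^*$ form a free $\C[\tau]$-module, with basis
$E_{ii}$, $E_{ij}+E_{ji}$, $\xi E_{ij}+\xi^{-1}E_{ji}$ $(i<j)$, and $\Phi$ is
$\C[\tau]$-linear. Compute its Smith normal form over $\Q[\tau]$. This gives
bases $B_i$ and $C_i$ of the two modules with
\[
\Phi(B_i)=d_i(\tau)C_i\ne0\quad(i\le i_0),\qquad \Phi(B_i)=0\quad(i>i_0).
\]
The vectors allowed by Step 2 form a space of finite dimension. Compute a bound
$d'$ for the degrees in $\tau$ of their coordinates in the basis $C_i$. If
$B=\sum_i\beta_i(\tau)B_i$ belongs to a density, then $\deg\beta_i\le d'$ for
$i\le i_0$.

By (\ref{rhodot}), the choices
\begin{equation}
\label{sequences}
\ell=0,\qquad B=(\tau-2)^mB_i\qquad(i>i_0,\ m\ge1)
\end{equation}
are all densities, since $\Phi(B)=0$ and $B(1)=0$. After subtracting these, we
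may take $\beta_i$ constant for $i>i_0$. Finitely many unknowns remain, and
$\D_t\rho\equiv0$ is a finite linear system for them. A basis of its solutions,
together with (\ref{sequences}), is a basis of all densities of degree at most
$2$.

\step{Step 4: Treat symmetries and recursion operators as densities}
Adjoin the linearized equation and its adjoint (cf.\ \cite{KKV}):
\begin{equation}
\label{extended}
\dot\bu=\bF,\qquad\dot\bd=\bF'\bd,\qquad\dot\bp=-(\bF')^{\dagger}\bp .
\end{equation}
On this lattice,
\[
\D_t(\bp\cdot\bG)\equiv\bp\cdot(\D_t\bG-\bF'[\bG]),\qquad
\D_t(\bp\cdot\R\bd)\equiv\bp\cdot(\R'[\bF]+\R\circ\bF'-\bF'\circ\R)\bd .
\]
If $X$ is free of $\bp$, then $\bp\cdot X\equiv0$ only for $X=0$. Hence
symmetries and local recursion operators are the densities of (\ref{extended})
of the forms $\bp\cdot\bG$ and $\bp\cdot\R\bd$. For the degrees in
Theorem~\ref{t:algo}, these are the densities of degree at most $2$ in which
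prescribed entries of $\ell$ and $B$ vanish. The remaining matrices $B$ still
form a free $\C[\tau]$-module, so Steps 1--3 apply. \qed

\section{The Symbolic Representation}
\label{s:symbol}

For a Laurent polynomial $q=\sum q_{kl}\xi^k\eta^l$ we write
$q[u,v]=\sum q_{kl}u_{n+k}v_{n+l}$. Then
\[
\varphi(\D)\,q[u,v]=(\varphi(\xi\eta)q)[u,v],\qquad
q[\varphi(\D)u,v]=(\varphi(\xi)q)[u,v].
\]

\begin{definition}
A lattice is called dispersive if it has the form
\[
\dot w=\lambda_w(\D)w+\tfrac12\sum_{u,v}Q_w^{uv}[u,v],\qquad
Q_w^{uv}(\xi,\eta)=Q_w^{vu}(\eta,\xi),
\]
where $u,v,w$ run over the fields, no $\lambda_w\in\Lambda$ is constant, and
$\lambda_w(1)\ne0$ for all $w$. We put
$W_w^{uv}=\lambda_u(\xi)+\lambda_v(\eta)-\lambda_w(\xi\eta)$.
\end{definition}

On such a lattice $\D_t=L_0+L_1$, where $L_0$ preserves the degree and $L_1$
raises it by one.

\begin{lemma}
\label{l:lowest}
Let $\rho$ be a density of a dispersive lattice, with homogeneous parts
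$\rho_d$. Then $\rho_1\equiv0$. Modulo total differences, $\rho_2$ is a sum of
terms $v\,\varphi(\D)w$ with $\lambda_v(\xi)+\lambda_w(\xi^{-1})=0$. If
$\rho_2\equiv0$, then $\rho$ is trivial.
\end{lemma}

\begin{proof}
Fix a list of fields $v^1,\dots,v^d$. Represent
$v^1_{n+k_1}\cdots v^d_{n+k_d}$ by $\xi_1^{k_1}\cdots\xi_d^{k_d}$, averaged over
the permutations of equal fields. Total differences correspond to multiples of
$\xi_1\cdots\xi_d-1$, and $L_0$ acts as multiplication by
$\sigma=\sum_i\lambda_{v^i}(\xi_i)$. The Laurent polynomials modulo
$\xi_1\cdots\xi_d-1$ form an integral domain. So $L_0$ is injective on the
classes of this type, unless $\sigma$ vanishes on the torus
$\xi_1\cdots\xi_d=1$.

For $d=1$ we have $\sigma=\lambda_{v^1}(1)\ne0$. For $d=2$, vanishing is the
stated condition. For $d\ge3$ the functions $\xi_i^k$, $k\ne0$, are distinct
nontrivial characters of the torus, so $\sigma\ne0$. The lemma follows by
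induction from $L_0\rho_d+L_1\rho_{d-1}\equiv0$.
\end{proof}

\begin{lemma}
\label{l:congruence}
On a dispersive lattice, a symmetry has no constant term and is determined by
its linear part $S(\D)\bu$. A local recursion operator is determined by its part
$S(\D)$ of degree $0$. In both cases $S_{wv}=0$ unless $\lambda_w=\lambda_v$.
Moreover, for all $u,v,w$, the polynomial $W_w^{uv}$ divides
\begin{equation}
\label{cong}
\sum_{v'}\Bigl(S_{wv'}(\xi\eta)\,Q_{v'}^{uv}-Q_w^{v'v}\,S_{v'u}(\xi)
-\theta\,Q_w^{uv'}\,S_{v'v}(\eta)\Bigr),
\end{equation}
where $\theta=1$ for a symmetry and $\theta=0$ for a recursion operator.
\end{lemma}

\begin{proof}
The extended lattice (\ref{extended}) is dispersive, with symbols
$\lambda_v(\xi)$, $\lambda_v(\xi)$, and $-\lambda_v(\xi^{-1})$.
Lemma~\ref{l:lowest}, applied to $\bp\cdot\bG$ and $\bp\cdot\R\bd$, gives all
statements but the last.

Let the quadratic part of $G_w$ be $\frac12\sum H_w^{uv}[u,v]$, with
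$H_w^{uv}(\xi,\eta)=H_w^{vu}(\eta,\xi)$. The quadratic terms of
$\D_t\bG=\bF'[\bG]$ say that (\ref{cong}), with $\theta=1$, equals
$-W_w^{uv}H_w^{uv}$. Let the quadratic part of $(\R\bd)_w$ be
$\sum K_w^{uv}[\delta_u,v]$. The quadratic terms of $\D_t(\R\bd)=\bF'\R\bd$ say
that (\ref{cong}), with $\theta=0$, equals $-W_w^{uv}K_w^{uv}$.
\end{proof}

We refer to this divisibility as condition $(u,v\to w)$.

\section{The Functional Equations of a Counter Program}
\label{s:counter}

\begin{definition}
A two-counter program has instructions numbered $1,\dots,i_1$ and acts on two
nonnegative integers. Each instruction is of one of two kinds, with
$c\in\{1,2\}$.
\begin{itemize}
\item Increment: add $1$ to counter $c$ and go to $j$.
\item Test: if counter $c$ is positive, subtract $1$ and go to $j$; otherwise go
to $j'$.
\end{itemize}
Going to $0$ means halting. On input $m$, the program starts at instruction $1$
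with counters $(m,0)$.
\end{definition}

By Minsky's theorem \cite[Ch.~14]{Mi}, there is a two-counter program whose set
of halting inputs is undecidable. Fix one, and put
\[
\mathcal K=\{2^m:\ \text{the run on input $m$ visits finitely many
configurations}\}.
\]
This set is undecidable. Indeed, if $2^m\notin\mathcal K$, the run does not
halt. If $2^m\in\mathcal K$, we can follow the run until it halts or repeats a
configuration. A test for $\mathcal K$ would therefore decide halting.

\begin{theorem}
\label{t:mahler}
There is a finite system
\begin{equation}
\label{mahler}
A_j(s)f(s)+B_j(s)f(s^{p_j})=0,\qquad p_j\in\{-2,-3\},\quad j=1,\dots,J,
\end{equation}
for a column $f$ of Laurent polynomials in $s$, with the following properties.
The rows $A_j,B_j$ have entries in $\Q[s]+\kappa\,\Q[s]$. The solution space
$\mathcal M_\kappa$ has infinite dimension if $\kappa\in\mathcal K$, and is zero
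otherwise.
\end{theorem}

\begin{proof}
We first build a linear system $\Sigma$ over $\C[t_1,t_2]$, in which some
unknowns may depend on only one variable.

\step{Step 1: Read the input from $\kappa$}
Take unknowns $h\in\C[t_1]$, $g\in\C[t_2]$, and $U,V\in\C[t_1,t_2]$, with
\begin{equation}
\label{input}
h-g=(t_1-2t_2)U,\qquad h-\kappa g=(t_1-4t_2)V .
\end{equation}
These equations are solvable exactly when $g(t)=h(2t)$ and
$h(4t)=\kappa h(2t)$. Thus $h=0$, unless $\kappa=2^m$ with an integer $m\ge0$,
in which case $h$ is any multiple of $t_1^m$. The other three unknowns are
determined by $h$.

\step{Step 2: Run the program}
Identify the configuration with instruction $i$ and counters $(m_1,m_2)$ with
the vector $t_1^{m_1}t_2^{m_2}\be_i\in\C[t_1,t_2]^{i_1}$, and put $\be_0=0$. Let
$T$ be the linear map that sends each configuration to its successor. Take an
unknown $\varphi=\sum_i\varphi_i\be_i$. For each test instruction $i$, on
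counter $c$, impose
\begin{equation}
\label{split}
\varphi_i=t_c\varphi_i^++\varphi_i^0,\qquad
\varphi_i^+\in\C[t_1,t_2],\quad\varphi_i^0\in\C[t_{3-c}].
\end{equation}
This determines $\varphi_i^+$ and $\varphi_i^0$. The equation
$\varphi=h\be_1+\frac12T\varphi$ now reads
\begin{equation}
\label{run}
\varphi=h\be_1+\tfrac12\sum_{i\ {\rm increment}}t_c\varphi_i\be_j
+\tfrac12\sum_{i\ {\rm test}}(\varphi_i^+\be_j+\varphi_i^0\be_{j'}),
\end{equation}
where $c,j,j'$ are those of instruction $i$. Let $\Sigma$ consist of
(\ref{input})--(\ref{run}).

The map $T$ does not increase the $\ell^1$ norm of the coefficients. Hence
$\varphi=\sum_{k\ge0}2^{-k}T^k(h\be_1)$ is the only summable solution of
(\ref{run}). For $h=t_1^m$ no cancellation occurs in this sum, and its support
is the set of configurations visited on input $m$. So it is a polynomial exactly
when $2^m\in\mathcal K$. Thus $\Sigma$ has a nonzero solution if and only if
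$\kappa\in\mathcal K$.

\step{Step 3: Pass to one variable}
Let $t_1$ and $t_2$ act on $\C[s,s^{-1}]$ by $f(s)\mapsto f(s^{-2})$ and
$f(s)\mapsto f(s^{-3})$. Every nonzero integer is uniquely
$(-2)^{m_1}(-3)^{m_2}d$, with $d\in\Z$ prime to $6$. Therefore
\begin{equation}
\label{decomp}
\C[s,s^{-1}]=\C\oplus\bigoplus_d\C[t_1,t_2]\,s^d ,
\end{equation}
and each summand after the first is free of rank one. The elements of
$\bigoplus_d\C[t_1]s^d$ are those with no exponent divisible by $3$. They are
uniquely of the form $s\psi_1(s^{-3})+s^2\psi_2(s^{-3})$. The elements of
$\bigoplus_d\C[t_2]s^d$ are uniquely of the form $s\psi(s^{-2})$.

Read $\Sigma$ as a system for Laurent polynomials in $s$. Require the unknowns
that were in $\C[t_1]$ or $\C[t_2]$ to have these two forms, with new unknowns
$\psi_1,\psi_2,\psi$. Introduce one more unknown for each term with argument
$s^{-2}$, defined to be equal to that term. Then no equation contains both
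arguments $s^{-2}$ and $s^{-3}$, and the system has the form (\ref{mahler}).

By (\ref{decomp}) it splits into one copy of $\Sigma$ for each $d$, and a system
for the constant terms. In the latter $t_1=t_2=1$ and $h=g=\varphi_i^0=0$. Then
(\ref{input}) gives $U=V=0$. Also $\varphi_i^+=\varphi_i$, and the $\ell^1$ norm
in (\ref{run}) gives $\varphi=0$. The theorem follows.
\end{proof}

Next we turn (\ref{mahler}) into resonance conditions. Put
\[
\omega_{-2}(\zeta)=\zeta^{-2}+\zeta^4,\qquad
\omega_{-3}(\zeta)=\zeta^{-1}+\zeta^3,\qquad
W_p=\xi^2+\eta^2-\omega_p(\xi\eta).
\]
Then $W_p(s,s^p)=0$ and $W_p$ is symmetric. So the nonzero Laurent polynomial
$W_p$ is divisible by the coprime irreducible factors $\eta-\xi^p$ and
$\xi-\eta^p$. For a sign $\varepsilon=\pm1$ and $p=p_j$, define the row of
Laurent polynomials
\begin{equation}
\label{q}
q_j(\xi,\eta)=W_p\left(\frac{A_j(\xi)}{\eta-\xi^p}
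+\varepsilon\,\frac{B_j(\eta)}{\xi-\eta^p}\right),
\end{equation}
with entries $q_{ji}$. By coprimality, no nonzero $q_{ji}$ is divisible by
$W_p$.

\begin{lemma}
\label{l:div}
The quotient
\begin{equation}
\label{H}
H_j=\frac{q_j(\xi,\eta)f(\xi)+\varepsilon\,q_j(\eta,\xi)f(\eta)}{W_{p_j}}
\end{equation}
is a Laurent polynomial if and only if $f$ satisfies the $j$th equation of
{\rm(\ref{mahler})}.
\end{lemma}

\begin{proof}
Let $E(\xi,\eta)=A_j(\xi)f(\xi)+B_j(\xi)f(\eta)$. Substitution of (\ref{q})
gives
\[
H_j=\frac{E(\xi,\eta)}{\eta-\xi^p}+\varepsilon\,\frac{E(\eta,\xi)}{\xi-\eta^p}.
\]
The denominators are coprime. So $H_j$ is a Laurent polynomial if and only if
$\eta-\xi^p$ divides $E(\xi,\eta)$, that is, $E(s,s^p)=0$.
\end{proof}

\section{Undecidability for Conserved Densities}
\label{s:dens}

We prove Theorem~\ref{t:main}(a), with $\varepsilon=1$. For
$q=\sum q_{kl}\xi^k\eta^l$ put $q^\dagger[r,a]=\sum q_{kl}r_{n-k}a_{n+l-k}$, so
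that $x\,q^\dagger[r,a]\equiv r\,q[x,a]$. The lattice $\mathcal L_1$ has a field
$a$, a field $r^j$ for each equation of (\ref{mahler}), and a field $y^i$ for
each unknown $f_i$:
\begin{equation}
\label{L1}
\dot a=\D^2a,\qquad
\dot r^j=-\omega_{p_j}(\D^{-1})r^j,\qquad
\dot y^i=-\D^{-2}y^i-\sum_jq_{ji}^\dagger[r^j,a].
\end{equation}

\step{Step 1: Determine the quadratic part}
The lattice is dispersive. At $\xi=1$ the symbols of $a$, $r^j$, $y^i$ take the
values $1$, $-2$, $-1$. Only the pairs $(y^i,a)$ have sum zero. By
Lemma~\ref{l:lowest}, a density has
\[
\rho_2\equiv\sum_iy^if_i(\D)a
\]
for a unique column $f$, and is determined by $f$ up to a trivial density. For
any $f$ we have $L_0\rho_2\equiv0$.

\step{Step 2: Determine the cubic part}
From (\ref{L1}),
\[
L_1\rho_2\equiv-\sum_jr^j\,\bigl(q_j(\xi,\eta)f(\xi)\bigr)[a,a].
\]
Modulo total differences, the terms of $\rho_3$ in the fields $r^j,a,a$ have a
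unique form $\frac12r^jH[a,a]$ with $H$ symmetric. The operator $L_0$ preserves
the list of fields, and here it replaces $H$ by $W_{p_j}H$. Hence
$L_0\rho_3+L_1\rho_2\equiv0$ forces $H$ to be the quotient (\ref{H}). By
Lemma~\ref{l:div}, $f\in\mathcal M_\kappa$.

Conversely, for $f\in\mathcal M_\kappa$ the same computation shows that
\begin{equation}
\label{rho}
\rho=\sum_iy^if_i(\D)a+\tfrac12\sum_jr^jH_j[a,a]
\end{equation}
is conserved. No quartic terms arise, because $a$ and $r^j$ obey linear
equations. So the space of all densities of $\mathcal L_1$ is isomorphic to
$\mathcal M_\kappa$, and Theorem~\ref{t:mahler} completes the proof. \qed

\section{Undecidability for Generalized Symmetries}
\label{s:sym}

The lattices $\mathcal L_2$ and $\mathcal L_3$ are built on the same core. Take
fields $a$, $x^i$, $o^j$, and let $\mathcal V$ be the set of all $x^i$ and
$o^j$. For each $v\in\mathcal V$ take a field $b^v$ and an integer
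$\gamma_v\ge3$, with all $\gamma_v$ distinct. The core is
\begin{equation}
\label{core}
\begin{aligned}
\dot a&=\D^2a,&\qquad\dot x^i&=\D^2x^i+a\,b^{x^i},\\
\dot b^v&=(\gamma_v-\D^{-2})b^v,&\qquad
\dot o^j&=\omega_{p_j}(\D)o^j+\sum_iq_{ji}[x^i,a]+a\,b^{o^j}.
\end{aligned}
\end{equation}
The fields $b^v$ serve to exclude unwanted symmetries and operators.

\begin{lemma}
\label{l:rigid}
Extend {\rm(\ref{core})} to a dispersive lattice by new fields whose equations
do not contain any $b^v$ and whose symbols differ from all $\lambda_{b^v}$. Let
$S$ and $\theta$ be as in Lemma~\ref{l:congruence}, and let $v\in\mathcal V$.
\begin{enumerate}
\item[(i)] $S_{wv}=0$ for all $w\ne v$.
\item[(ii)] If $\theta S_{aa}$ is constant, then $S_{vv}$ and $S_{b^vb^v}$ are
constant.
\item[(iii)] If $\theta=0$, then $S_{vv}=S_{b^vb^v}=S_{aa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\lambda_w=\lambda_v$. With $\zeta=\xi\eta$, the zero set of
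$W_w^{b^va}$ in $(\C^*)^2$ is the curve
\[
\xi^2\bigl(\lambda_v(\zeta)-\gamma_v\bigr)=\zeta^2-1 .
\]
All but finitely many values of $\zeta$ occur on it. No other field has the
symbol of $b^v$. So on this curve, condition $(b^v,a\to w)$ reads
\[
S_{wv}(\zeta)=0\quad(w\ne v),\qquad
S_{vv}(\zeta)=S_{b^vb^v}(\xi)+\theta S_{aa}(\eta).
\]
The first equation gives (i).

Note that $|\lambda_v(\pm1)|\le2<\gamma_v$. Along the curve, $\xi\to0$ as
$\zeta\to1$, and $\xi\to\infty$ as $\zeta$ tends to a root in $\C^*$ of
$\lambda_v(\zeta)=\gamma_v$. In both limits $S_{vv}(\zeta)$ stays bounded. If
$\theta S_{aa}$ is constant, the Laurent polynomial $S_{b^vb^v}$ therefore has
no pole at $0$ or $\infty$. It is constant, and then so is $S_{vv}$.

If $\theta=0$, these two constants are equal. Moreover, condition $(a,b^v\to v)$
with $\xi$ and $\eta$ interchanged gives $S_{aa}(\eta)=S_{vv}$ on the curve.
Since $\eta=\zeta/\xi$ takes infinitely many values there, (iii) follows.
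\end{proof}

We now prove Theorem~\ref{t:main}(b). The lattice $\mathcal L_2$ consists of
(\ref{core}), with $\varepsilon=1$, and
\begin{equation}
\label{L2}
\dot c_n=\tfrac32\,c_{n+2},\qquad\dot e_n=\tfrac52\,e_{n+1}+a_n(a_n+c_n).
\end{equation}
It is dispersive, and Lemma~\ref{l:rigid} applies.

\step{Step 1: Construct the symmetries}
For $f\in\mathcal M_\kappa$ let $\bG_f$ have the components
\[
G_{x^i}=f_i(\D)a,\qquad G_{o^j}=\tfrac12H_j[a,a],
\]
and all others zero. By (\ref{H}),
\[
\D_tG_{o^j}-\omega_{p_j}(\D)G_{o^j}=\tfrac12(W_{p_j}H_j)[a,a]
=\sum_iq_{ji}[G_{x^i},a].
\]
Also $\D_tG_{x^i}=\D^2G_{x^i}$. The fields $x^i$ and $o^j$ occur in no other
equation, so $\bG_f$ is a symmetry.

\step{Step 2: Determine the diagonal of the linear part}
Let $\bG$ be any symmetry, with linear part $S$. By Lemmas~\ref{l:congruence}
and~\ref{l:rigid}(i), the only entries off the diagonal that can be nonzero are
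$f_i=S_{x^ia}$. We have
\[
W_e^{aa}=(\xi-2\eta)(\xi-\tfrac12\eta),\qquad
W_e^{ac}=(\xi-\eta)(\xi-\tfrac32\eta).
\]
Conditions $(a,a\to e)$ and $(a,c\to e)$ therefore give
\[
\begin{gathered}
S_{ee}(2s^2)=S_{aa}(2s)+S_{aa}(s),\\
S_{ee}(s^2)=S_{aa}(s)+S_{cc}(s),\qquad
S_{ee}(\tfrac32s^2)=S_{aa}(\tfrac32s)+S_{cc}(s).
\end{gathered}
\]
Let $\hat a_k,\hat c_k,\hat e_k$ be the coefficients of $S_{aa},S_{cc},S_{ee}$.
For odd $k$ we get $\hat a_k=\hat c_k=0$. For $m\ne0$ the first equation, and
the difference of the other two, give
\[
\hat e_m=(2^m+2^{-m})\,\hat a_{2m},\qquad
\hat e_m=\bigl((\tfrac32)^m+1\bigr)\hat a_{2m},
\]
and $\hat c_{2m}=\hat e_m-\hat a_{2m}$. For $m<0$ we have
$2^m+2^{-m}>2>(\frac32)^m+1$. For $m\ge2$ we have $2^m>(\frac32)^m+1$. So only
$m=1$ survives, with $\hat e_1=\frac52\hat a_2$ and $\hat c_2=\frac32\hat a_2$.

Subtract $\hat a_2\bF$ from $\bG$. Then $S_{aa}$, $S_{cc}$, and $S_{ee}$ are
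constant. By Lemma~\ref{l:rigid}(ii), the whole diagonal of $S$ is constant.

\step{Step 3: Determine the rest}
Condition $(a,a\to o^j)$ says that the quotient (\ref{H}) is a Laurent
polynomial. So $f\in\mathcal M_\kappa$, and we subtract $\bG_f$. Now $S$ is a
constant diagonal matrix, with entries $\chi_v$, and $W_w^{uv}$ divides
$(\chi_w-\chi_u-\chi_v)Q_w^{uv}$.

A nonzero $Q_w^{uv}$ is a constant, or is $q_{ji}$ with its variables in some
order. In neither case is it divisible by $W_w^{uv}$. Hence
$\chi_w=\chi_u+\chi_v$ for every quadratic term of the lattice, and $S\bu$ is a
scaling. By Lemma~\ref{l:congruence}, it equals the remaining symmetry.

Thus the symmetries of $\mathcal L_2$ are spanned by $\bF$, the scalings, and
the $\bG_f$. The linear part of $\bG_f$ determines $f$, and
Theorem~\ref{t:mahler} completes the proof. \qed

\section{Undecidability for Recursion Operators}
\label{s:rec}

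We prove Theorem~\ref{t:main}(c). The lattice $\mathcal L_3$ consists of
(\ref{core}), now with $\varepsilon=-1$, and the four equations
\begin{equation}
\label{L3}
\dot z^{p,0}=\omega_p(\D)z^{p,0}+\tfrac12a_n^2,\qquad
\dot z^{p,1}=\omega_p(\D)z^{p,1}+a_na_{n+1}\qquad(p=-2,-3).
\end{equation}
Their symbols $Q^{aa}$ are $1$ and $\sigma=\xi+\eta$. The symmetric Laurent
polynomials form the ring $\C[\zeta^{\pm1}][\sigma]$, where $\zeta=\xi\eta$, and
$W_p=\sigma^2-2\zeta-\omega_p(\zeta)$ is monic of degree two in $\sigma$. This
gives the following fact.
\begin{itemize}
\item[$(*)$] Modulo $W_p$, every symmetric Laurent polynomial equals
$g_0(\zeta)+\sigma g_1(\zeta)$ for unique $g_0,g_1\in\C[\zeta^{\pm1}]$.
\end{itemize}

\step{Step 1: Construct the operators}
Let $f\in\mathcal M_\kappa$ and $p=p_j$. By Lemma~\ref{l:div},
$q_j(\xi,\eta)f(\xi)$ is congruent modulo $W_p$ to its symmetrization. By $(*)$
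there are Laurent polynomials with
\begin{equation}
\label{K}
q_j(\xi,\eta)f(\xi)=g_{j0}(\zeta)+\sigma g_{j1}(\zeta)+W_pK_j(\xi,\eta).
\end{equation}
Define $\R_f$ by
\[
(\R_f\bd)_{x^i}=f_i(\D)\delta_a,\qquad
(\R_f\bd)_{o^j}=g_{j0}(\D)\delta_{z^{p,0}}+g_{j1}(\D)\delta_{z^{p,1}}
+K_j[\delta_a,a],
\]
with all other components zero. If $\dot\bd=\bF'\bd$, then (\ref{K}) gives
\[
\bigl(\D_t-\omega_p(\D)\bigr)(\R_f\bd)_{o^j}
=(g_{j0}+\sigma g_{j1}+W_pK_j)[\delta_a,a]=\sum_iq_{ji}[(\R_f\bd)_{x^i},a].
\]
Also $(\D_t-\D^2)(\R_f\bd)_{x^i}=0$. Hence $\D_t(\R_f\bd)=\bF'\R_f\bd$, and
$\R_f$ is a local recursion operator of degree at most $1$.

\step{Step 2: Show that there are no others}
Let $\R$ be a local recursion operator, with part $S$ of degree $0$. By
Lemma~\ref{l:rigid}, after subtracting a multiple of $\Id$, the diagonal entries
of $S$ vanish for all fields of (\ref{core}). The only entries that can be
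nonzero are then $f_i=S_{x^ia}$, the entries $S_{o^jz^{p,l}}$ with $p=p_j$, and
the entries $S_{z^{p,l}z^{p,l'}}$.

Condition $(a,a\to z^{p,l})$ says that $W_p$ divides
$S_{z^{p,l}z^{p,0}}(\zeta)+\sigma S_{z^{p,l}z^{p,1}}(\zeta)$. By $(*)$, both
entries vanish. Condition $(a,a\to o^j)$ says that $W_p$ divides
\[
S_{o^jz^{p,0}}(\zeta)+\sigma S_{o^jz^{p,1}}(\zeta)-q_j(\xi,\eta)f(\xi).
\]
Interchange $\xi$ and $\eta$ and subtract. Lemma~\ref{l:div} then gives
$f\in\mathcal M_\kappa$, and $(*)$ gives $S_{o^jz^{p,l}}=g_{jl}$. By
Lemma~\ref{l:congruence}, $\R=\R_f$. So the local recursion operators form the
space $\C\,\Id\oplus\{\R_f:f\in\mathcal M_\kappa\}$, and
Theorem~\ref{t:mahler} completes the proof. \qed

\begin{remark}
The candidates in \cite{HSSW} also have nonlocal terms $\bG\,\Delta^{-1}\rho'$,
formed from a symmetry and a density. For $\mathcal L_3$ all $\lambda_v(1)$ are
positive, so Lemma~\ref{l:lowest} shows that every polynomial density is
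trivial. For a trivial density such a term is local. Hence (c) also holds for
candidates of this wider form, built from polynomial symmetries and densities.
\end{remark}

\section{Undecidability for Dilation Invariant Lattices}
\label{s:dilation}

We prove Theorem~\ref{t:dilation}. By the Davis--Putnam--Robinson--Matiyasevich
theorem \cite{Ma}, there is a polynomial $P\in\Z[\kappa,X_1,\dots,X_k]$ for
which it is undecidable, given $\kappa\in\Z$, whether $P$ has a zero
$X\in\Z^k$. Write $P=\sum_{l=0}^LP_l(\kappa)M_l(X)$. Allowing zero coefficients,
we may assume that the monomials satisfy
\[
M_0=1,\qquad M_l=X_{i(l)}M_{\pi(l)}\quad\text{with }\pi(l)<l\quad(l\ge1).
\]

\step{Step 1: Define the lattice}
The fields $a^0,\dots,a^k$, $\nu^0,\dots,\nu^L$, and $o$ of $\mathcal L_4$ have
time derivative zero. The others obey
\begin{equation}
\label{L4}
\begin{aligned}
\dot\mu^l&=\Delta^2\nu^l,\qquad\dot y^l=a^{i(l)}\nu^l&&(1\le l\le L),\\
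\dot z^l&=a^0\Bigl(P_l(\kappa)\nu^0-\Delta\nu^l
-\sum_{l':\,\pi(l')=l}\nu^{l'}\Bigr)&&(0\le l\le L),
\end{aligned}
\end{equation}
where the term $\Delta\nu^l$ is omitted for $l=0$.

Introduce $k+3$ gradings, numbered $0,\dots,k+2$. The field $a^i$ carries grade
$i$, the fields $\nu^l$ and $\mu^l$ carry grade $k+1$, and $o$ carries grade
$k+2$. The field $y^l$ carries the two grades $i(l)$ and $k+1$, and $z^l$
carries $0$ and $k+1$. The lattice is homogeneous in each grading, so each
grading defines a scaling $\bG^{(i)}$.

For a monomial, let $n_i$ be the number of its factors that carry grade $i$. Let
$n_*$ be the number of its factors of the kinds $\mu,y,z$. With $\beta=2k+8$,
choose the weights so that the monomial has rank
\[
\sum_{i=0}^{k+2}n_i\,(2+\beta^{-i-1})-n_* .
\]
Then all weights lie between $1$ and $4$, and (\ref{L4}) is dilation invariant.
Since $n_*\le n_{k+1}$, the rank is at least $\sum n_i$. So if the rank is less
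than $\beta$, the $n_i$ are the digits in base $\beta$ of its fractional part.
Such a rank determines all $n_i$ and $n_*$.

Call a monomial admissible if $n_0=\dots=n_{k+1}=1$, $n_{k+2}=0$, and $n_*=1$.
Let $R<2k+4$ be the common rank of these monomials, and put $r=R-\wt(o)$. The
monomials of rank $R$ are exactly the admissible ones.

\step{Step 2: Solve $\D_tY=0$ in rank $R$}
An admissible monomial has one factor of grade $i$ for each $i\le k$. Let its
label be $n+m_i$. Then $\D_t$ does not change the tuple $(m_0,\dots,m_k)$, so we
may treat each tuple separately. For a fixed tuple, and with labels relative to
$n$, the general polynomial of rank $R$ is
\[
Y=\sum_{l\ge0}g_l\,z^l_{m_0}\prod_{i\ne0}a^i_{m_i}
+\sum_{l\ge1}h_l\,y^l_{m_{i(l)}}\prod_{i\ne i(l)}a^i_{m_i}
+\sum_{l\ge1}\bigl(f_l(\D)\mu^l_0\bigr)\prod_ia^i_{m_i},
\]
with constants $g_l,h_l$ and Laurent polynomials $f_l$. Collect the terms of
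$\D_tY$ that contain $\nu^l$, and replace $\nu^l_m$ by $s^m$. Then $\D_tY=0$
becomes $\sum_lP_l(\kappa)g_l=0$ together with
\[
h_ls^{m_{i(l)}}-g_{\pi(l)}s^{m_0}-g_l(s-1)s^{m_0}+(s-1)^2f_l(s)=0\qquad(l\ge1).
\]
This has a solution $f_l$, necessarily unique, exactly when the first three
terms have a double zero at $s=1$. That means
\[
h_l=g_{\pi(l)},\qquad g_l=(m_{i(l)}-m_0)\,g_{\pi(l)} .
\]
With $X_i=m_i-m_0$ we obtain $g_l=M_l(X)g_0$, and the remaining equation is
$P(\kappa,X)\,g_0=0$. So a nonzero $Y$ of rank $R$ with $\D_tY=0$ exists if and
only if $P(\kappa,\cdot)$ has an integer zero.

\step{Step 3: Return to the three problems}
We show that each of the three objects exists if and only if such a $Y$ exists.

A polynomial of rank $R$ is equivalent, modulo total differences, to a unique
$Y$ in which $m_0=0$ throughout. Distinct monomials of $\D_tY$ then contain the
single factor $a^0_n$ of grade $0$, so they are not shifts of each other. Hence
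$\D_tY\equiv0$ only if $\D_tY=0$. This settles densities.

Let $M$ be a monomial of rank $\wt(v)+r$, and let $M'$ be admissible. Then $oM$
and $vM'$ have the same rank $\wt(v)+R<\beta$. By Step 1, $v=o$ and $M$ is
admissible. So a vector with components of ranks $\wt(v)+r$ has only an
$o$-component $Y$, of rank $R$. Since $o$ does not occur in $\bF$ and $F_o=0$,
it is a symmetry exactly when $\D_tY=0$.

Finally, give $\delta_v$ the weight and grades of $v$. For an operator $\R$ of
rank $r$, the same argument shows that $\R\bd$ has only an $o$-component. It is
a combination of admissible monomials in which one factor $v$ has been replaced
by $\delta_v$. If $Y\ne0$ and $\D_tY=0$, then $(\R\bd)_o=Y'[\bd]$ defines a
nonzero local recursion operator.

Conversely, let $\R\ne0$ be such an operator. Choose a term that occurs in
$(\R\bd)_o$, and let $i$ be a grade carried by its replaced factor. An
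admissible monomial has only one factor of grade $i$. So the chosen term cannot
cancel when we substitute $\bd=\bG^{(i)}$. Thus $\R\bG^{(i)}$ is a nonzero
symmetry with components of ranks $\wt(v)+r$, and it provides $Y$. \qed

\section{Two Examples}
\label{s:ex}

\begin{example}
For the Toda lattice $\dot u_n=v_{n-1}-v_n$, $\dot v_n=v_n(u_n-u_{n+1})$, the
vector $\Phi(B)$ of Section~\ref{s:algo} contains $B_{21}$, $B_{22}$, and
$(\xi-1)B_{11}$. So $\Phi$ is injective, and there are no sequences
(\ref{sequences}). The cubic terms of (\ref{rhodot}) give
\[
(1-\xi)B_{21}(\eta)+(1-\eta)B_{21}(\xi)=0,\qquad B_{22}(\xi)+B_{22}(\eta)=0,
\]
so $B_{21}=B_{22}=0$. The quadratic terms then give $B_{11}=\ell_2$. Hence the
known densities $u_n$ and $\frac12u_n^2+v_n$ span all densities of degree at
most $2$, whatever shifts are allowed.
\end{example}

\begin{example}
Apply Section~\ref{s:dens} to the single equation $f_1(s)-f_2(s^{-3})=0$. Here
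$W_{-3}=-(\xi\eta)^{-1}(\xi^3\eta-1)(\xi\eta^3-1)$, and (\ref{q}) has the entries
$\xi^2\eta^{-1}-\xi^3\eta^2$ and $\xi^2\eta^3-\xi^{-1}\eta^2$. The lattice
(\ref{L1}) becomes
\[
\begin{aligned}
\dot a_n&=a_{n+2},&\qquad
\dot y^1_n&=-y^1_{n-2}-r_{n-2}a_{n-3}+r_{n-3}a_{n-1},\\
\dot r_n&=-r_{n+1}-r_{n-3},&\qquad
\dot y^2_n&=-y^2_{n-2}-r_{n-2}a_{n+1}+r_{n+1}a_{n+3}.
\end{aligned}
\]
For each $m\ge1$, the solution $f=(s^{-3m},s^m)$ gives by (\ref{rho}) the density
\[
\rho^{(m)}=y^1_na_{n-3m}+y^2_na_{n+m}-r_n\sum_{k=0}^{m-1}a_{n-3k}\,a_{n+m-1-k}.
\]
With the parameter $\alpha$ inserted, all of these have rank $3$. No finite
candidate contains them all.
\end{example}

We close with the limits of these results. The lattices
$\mathcal L_1,\dots,\mathcal L_4$ are triangular and have many fields, so
Theorems~\ref{t:main} and~\ref{t:dilation} do not exclude complete algorithms
for scalar equations or other restricted classes. The operators $\R_f$ have
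square zero. Thus we have not shown that it is undecidable whether some
recursion operator generates an infinite hierarchy by iteration. Finally, the
degree $k+2$ of the densities in Section~\ref{s:dilation} has not been
minimized.

\end{document}
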